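\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\p{\partial}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\id{\mathrm{id}}

\begin{document}

\title{Classification of Closed Differential Algebras on the kappa-deformed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all closed differential algebras of classical dimension on the $n$-dimensional
kappa-deformed space, for every $n$ and without any covariance Ansatz. They fall into four explicit
classes. For $n\geq 3$ the complex solutions form a variety of dimension $2n^3/27+O(n^2)$ with exactly
$5(n-2)$ irreducible components, four of which suffice to contain the known covariant calculi. For
$n=4$ there are, up to equivalence, four one-parameter families and 27 further real calculi. In any
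realization of the noncommutative coordinates each calculus is produced by a unique exterior
derivative, which we give in closed form. We also show that the star-product of classical forms is
associative if and only if the algebra is closed, and that it is then induced by a Drinfeld twist.
\end{abstract}

\noindent PACS numbers: 02.20.Sv, 02.20.Uw, 02.40.Gh

\section{Introduction}

The kappa-deformed space is among the most studied noncommutative (NC) models of spacetime. Its
coordinates $\hat x_\mu$, $\mu=1,\ldots,n$, span a solvable Lie algebra determined by a vector
$a\in\R^n$. Field theory on this space requires a differential calculus, and the commutation relations
of the coordinates do not fix one. Sitarz \cite{Sitarz} showed that for a time-like deformation
Lorentz covariance forces an additional one-form. If one keeps exactly $n$ one-forms $\xi_\mu$, the
basic problem is to find the calculi which are \emph{closed}, meaning that $[\hat x_\mu,\xi_\nu]$ is a
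combination of the $\xi_\lambda$ with constant coefficients. In this paper we solve that problem in
every dimension.

Meljanac and Kre\v{s}i\'c-Juri\'c \cite{MK} constructed exterior derivatives and one-forms from
realizations of $\hat x_\mu$ in the Weyl algebra. They found three closed algebras, showed that
closedness suffices to define a star-product of forms, and asked whether this product comes from a
twist. Two one-parameter families of closed algebras were given in \cite{MKS}; see also
\cite{Oeckl}, \cite{MKM}. Juri\'c, Meljanac, Pikuti\'c and \v{S}trajn \cite{JMPS} found all closed
algebras whose structure constants are built from $a$ and the metric. These are three one-parameter
families and one further light-like solution, and twists for them were constructed in \cite{JMPS},
\cite{JMP}. Majid and Tao \cite{MT} identified connected bicovariant calculi of classical dimension
on an enveloping algebra with pre-Lie products on the Lie algebra. Through this identification the
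case $n=2$ is settled by \cite{Burde}, and the case $n=3$ by the tables in \cite{Bai3}, \cite{ADS},
\cite{AEM}. In general dimension Bai \cite{Bai} classified the pre-Lie products given by an Ansatz
with two linear forms and one scalar bilinear form. To our knowledge no complete solution has been
given for any $n\geq4$, which includes the physical dimension.

The material is arranged in the following way. In section 2 we show that, for any fixed realization
of the coordinates, closed exterior derivatives correspond bijectively to pre-Lie products. Section 3
contains the main result, which is the list of all such products, their equivalences and the
irreducible components of the variety they form. Two of the classes depend on an arbitrary
vector-valued quadratic form, so the number of essential parameters grows like $n^3$, whereas the
families in \cite{JMPS} have one. In section 4 we compute the exterior derivative of each class in an
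arbitrary realization. Section 5 treats the star-product. There we prove that the sufficient
condition of \cite{MK} is also necessary, and we adapt the twists of \cite{JMP} to answer the question
of \cite{MK} for every closed algebra and every realization. Section 6 is a summary. The two longer
derivations are placed in Appendices A and B.

\section{Differential forms}

In this section we reduce closedness to an algebraic condition. Let $n\geq2$, $a\neq0$, and let $\K$
be $\R$ or $\C$. For $y\in\K^n$ we write $a(y)=\sum a_\mu y_\mu$ and
$\hat x(y)=\sum \hat x_\mu y_\mu$, and we define $x(y)$, $dx(y)$ and $\xi(y)$ in the same way. The
kappa-deformed space is given by
\begin{equation}\label{kappa}
[\hat x(y),\hat x(z)]=i\hat x([y,z]),\qquad [y,z]=a(y)z-a(z)y .
\end{equation}
We denote $\K^n$ with this bracket by $\g$, and put $V=\ker a$ and $m=\dim V=n-1$. The letter $t$
always stands for a vector with $a(t)=1$, and $v,\tilde v$ for elements of $V$. Thus $[t,v]=v$ and
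$[v,\tilde v]=0$. Since $\mathrm{tr\,ad}\,y=m\,a(y)$, the automorphisms of $\g$ are the invertible
linear maps which preserve the form $a$.

Let $x_\mu$ and $p_\mu=-i\p_\mu$ generate the Weyl algebra, and let $dx_\mu$ be anticommuting
generators which commute with it. We work in the algebra $\A$ of finite sums of terms
$\omega(x,dx)f(p)$, where $\omega$ is a polynomial and $f$ is a formal power series. A
\emph{realization} is a solution of Eq. \eqref{kappa} of the form
\begin{equation}
\hat x(y)=x(\phi(p)y),\qquad \phi(0)=1,
\end{equation}
where $\phi$ is a matrix of power series. It defines formal vector fields
\begin{equation}
\nabla_y=\sum_\mu(\phi(p)y)_\mu\frac{\p}{\p p_\mu},\qquad [\hat x(y),f(p)]=i\nabla_yf .
\end{equation}
One has $[\hat x(y),\hat x(z)]=i\,x([\nabla_y,\nabla_z]p)$, so Eq. \eqref{kappa} is equivalent to
\begin{equation}\label{nabla}
[\nabla_y,\nabla_z]=\nabla_{[y,z]} .
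\end{equation}
The exterior derivatives and one-forms of \cite{MK} are
\begin{equation}\label{dhat}
\hat d=i\,dx(P(p)),\qquad \xi(y)=[\hat d,\hat x(y)]=dx(hy),\qquad hy=\nabla_yP,
\end{equation}
where $P(p)=p+O(p^2)$ is an arbitrary vector of power series. The matrix $h$ is invertible because
$h(0)=1$. The elements $\hat d,\xi_1,\ldots,\xi_n$ anticommute and have square zero. The classical
limit is obtained by replacing $a$, $\phi(p)$, $P(p)$ with $\epsilon a$, $\phi(\epsilon p)$,
$P(\epsilon p)/\epsilon$ and letting $\epsilon\to0$.

We call $\hat d$, or the algebra generated by $\hat x_\mu$ and $\xi_\mu$, \emph{closed} if
\begin{equation}\label{closed}
[\hat x(y),\xi(z)]=i\,\xi(y\circ z)
\end{equation}
for a bilinear product $y\circ z=L_yz$ on $\g$. The general case is $\K=\C$, while $\K=\R$ gives the
real calculi. By Eq. \eqref{dhat}, condition \eqref{closed} says that $\nabla_yh=hL_y$. Applying
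Eq. \eqref{nabla} to $P$ and to $h$ we obtain
\begin{equation}\label{prelie}
y\circ z-z\circ y=[y,z],\qquad [L_y,L_z]=L_{[y,z]} .
\end{equation}
These are the equations considered in \cite{JMPS}. They state that $\circ$ is a pre-Lie product on
$\g$ \cite{MT}.

To go in the opposite direction we introduce coordinates adapted to the realization. The fields
$\nabla_y$ form a frame. Hence, by the formal Poincar\'e lemma, a system $\nabla_yf=f_y$ with $f_y$
linear in $y$ has a unique solution with $f(0)=0$ whenever $\nabla_yf_z-\nabla_zf_y=f_{[y,z]}$. Using
this twice we find a series $s(p)$ and a vector of series $\Pi(p)$, vanishing at $0$, such that
\begin{equation}\label{Pi}
\nabla_ys=a(y),\qquad \nabla_y\Pi=e^sy .
\end{equation}
Uniqueness gives $e^s=1+a(\Pi)$. The $V$-valued series $w=\Pi-a(\Pi)t$ satisfies $\nabla_tw=0$,
$\nabla_vw=e^sv$ and $w+st=p+O(p^2)$. For a Lie homomorphism $\rho$ from $\g$ to an associative algebra
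put $G_\rho(w,s)=e^{\rho(w)}e^{s\rho(t)}$. The elements $\rho(v)$ commute and
$e^{s\rho(t)}\rho(v)=e^s\rho(v)e^{s\rho(t)}$, whence
\begin{equation}\label{G}
\nabla_yG_\rho=G_\rho\,\rho(y),\qquad
G_\rho(w,s)\,G_\rho(\tilde w,\tilde s)=G_\rho(w+e^s\tilde w,s+\tilde s).
\end{equation}

Now let $\circ$ be any solution of Eq. \eqref{prelie}. Then
\begin{equation}\label{affine}
\rho(y)=\begin{pmatrix}L_y&y\\0&0\end{pmatrix}
\end{equation}
is a representation on $\g\oplus\K$, and
$G_\rho=\left(\begin{smallmatrix}h&P\\0&1\end{smallmatrix}\right)$ with
\begin{equation}\label{P}
h=e^{L_w}e^{sL_t},\qquad
P=\frac{e^{L_w}-1}{L_w}\,w+e^{L_w}\int_0^se^{\sigma L_t}t\,d\sigma .
\end{equation}
We have $P=p+O(p^2)$, and Eq. \eqref{G} gives $\nabla_yP=hy$ and $\nabla_yh=hL_y$. Therefore
Eq. \eqref{closed} holds. If $\tilde P,\tilde h$ is another solution, then
$\nabla_y(\tilde hh^{-1})=0$, so $\tilde h=h$ and $\tilde P=P$. We conclude that \emph{in every
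realization the closed exterior derivatives are in bijection with the solutions of
Eq. \eqref{prelie}.}

\section{Closed differential algebras}

In this section we describe all solutions of Eq. \eqref{prelie}. Two solutions are called
\emph{equivalent} if an automorphism of $\g$ carries one to the other, that is, if they differ by a
linear change of the NC coordinates which preserves Eq. \eqref{kappa}.

\subsection{Normal forms}

For any choice of $t$ consider the following products.

\medskip
\noindent\textit{Class A.} For $\alpha\in\K$ and a linear map $D\colon V\to V$ with $D^2=\alpha D$,
\begin{equation}\label{A}
v\circ\tilde v=0,\quad v\circ t=Dv,\quad t\circ v=v+Dv,\quad t\circ t=\alpha t .
\end{equation}

\noindent\textit{Classes B$_+$ and B$_-$.} Take a decomposition $V=V'\oplus V''$, a symmetric bilinear
map $\beta\colon V'\times V'\to V''$ and a vector $u\in V'$ with $\beta(u,\cdot)=0$, where
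$(\beta,u)\neq(0,0)$. Write $y=a(y)t+y'+y''$ and put
\begin{equation}\label{ast}
y*z=a(y)a(z)u+a(y)z''+a(z)y''+\beta(y',z').
\end{equation}
The products of class B$_+$ and B$_-$ are, respectively,
\begin{equation}\label{B}
y\circ z=a(y)z+y*z\qquad\text{and}\qquad y\circ z=-a(z)y+y*z .
\end{equation}

\noindent\textit{Class C.} For a nonzero symmetric bilinear form $b$ on $V$,
\begin{equation}\label{C}
v\circ\tilde v=b(v,\tilde v)t,\quad v\circ t=0,\quad t\circ v=v,\quad t\circ t=2t .
\end{equation}

Our main result, proved in Appendix A, is the following.

\medskip
\noindent\emph{For every $n\geq2$ and $\K=\R$ or $\C$, the solutions of Eq. \eqref{prelie} are
exactly the products of classes A, B$_+$, B$_-$ and C. Products in different classes are
inequivalent. Two products of class A are equivalent if and only if they have the same $\alpha$ and
the same rank of $D$. Two products of class B$_+$, or two of class B$_-$, are equivalent if and only
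if their pairs $(\beta,u)$ correspond under linear isomorphisms of the spaces $V'$ and of the spaces
$V''$. Two products of class C are equivalent if and only if their forms $b$ are congruent.}

\subsection{Low dimensions}

For $n=2$ and $\K=\C$ this gives the five families of \cite{Burde}, \cite{MT}. For $n=3$ it gives the
entries $\mathrm D_1,\ldots,\mathrm D_{12}$, at $\ell=1$, of the table in \cite{ADS}. The entries
$1,3,6,10$ form class A, the entries $2,7,8$ class B$_+$, the entries $4,11,12$ class B$_-$, and the
entries $5,9$ class C.

Let $n=4$. In class A the rank of $D$ is $0,1,2$ or $3$ when $\alpha\neq0$, and it is $0$ or $1$ when
$\alpha=0$. Class C contains three complex forms, distinguished by rank, and nine real forms,
distinguished by signature. In each of the classes B$_\pm$ the possibilities are listed below, where
$e_1,e_2,e_3$ is a basis of $V$ whose first $\dim V'$ vectors span $V'$ and whose remaining vectors
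span $V''$.
\begin{center}
\begin{tabular}{c|ccccccc}
$\dim V'$ & 3 & 2 & 2 & 2 & 2 & 1 & 1\\ \hline
$\beta(v',v')$ & $0$ & $0$ & $v_1^2e_3$ & $v_1^2e_3$ & $(v_1^2\pm v_2^2)e_3$ & $0$ & $v_1^2e_3$\\
$u$ & $e_1$ & $e_1$ & $0$ & $e_2$ & $0$ & $e_1$ & $0$
\end{tabular}
\end{center}
The two signs in the fifth column are equivalent over $\C$ but not over $\R$. Hence \emph{for $n=4$
the equivalence classes consist of four families with parameter $\alpha\neq0$ and of $2+16+9=27$
further real calculi, or $2+14+3=19$ further complex ones.} For example, if $a=(0,0,0,1)$ and
$t=e_4$, the fourth column of class B$_+$ has the nonzero commutators
\begin{gather*}
[\hat x_1,\xi_1]=[\hat x_3,\xi_4]=i\xi_3,\qquad [\hat x_4,\xi_1]=i\xi_1,\qquad
[\hat x_4,\xi_2]=i\xi_2,\\
[\hat x_4,\xi_3]=2i\xi_3,\qquad [\hat x_4,\xi_4]=i(\xi_4+\xi_2).
\end{gather*}

\subsection{Covariant and noncovariant solutions}

For $\K=\C$ the solutions of Eq. \eqref{prelie} form an affine variety $X$. Its irreducible
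components are the maximal irreducible algebraic families of calculi. Put $k=\dim V'$ and $l=m-k$,
and consider the following subsets of $X$.
\begin{center}
\begin{tabular}{c|l|c|c}
set & products & range & dimension\\ \hline
$X^A_r$ & A, $\alpha\neq0,\pm1$, $\mathrm{rank}\,D=r$ & $0\le r\le m$ & $n+2r(m-r)$\\
$X^\pm_{k,0}$ & B$_\pm$, $\beta\neq0$, $u=0$ & $1\le k\le m-1$ & $l(k^2+5k+2)/2$\\
$X^\pm_{k,1}$ & B$_\pm$, $\beta\neq0$, $u\neq0$ & $2\le k\le m-1$ & $k+l(k^2+3k+2)/2$\\
$X^C$ & C & & $m(m+3)/2$
\end{tabular}
\end{center}
In Appendix B we verify these dimensions and prove that \emph{for $n\geq3$ the irreducible components
of $X$ are the closures of the listed sets, with the single exception of $X^+_{m-1,0}$, which lies in
the closure of $X^C$.} Their number is
\begin{equation}
(m+1)+(2m-3)+(2m-4)+1=5(n-2).
\end{equation}
The cubic term $lk^2/2$ is largest for $k$ near $2m/3$, so $\dim X=2n^3/27+O(n^2)$. The automorphism
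group of $\g$ has dimension $n(n-1)$. Thus the number of essential parameters is also
$2n^3/27+O(n^2)$.

Let us locate the earlier solutions. The three algebras of \cite{MK} belong to class A, with
$(\alpha,D)=(1,0)$, $(-1,-\id)$ and $(0,0)$. For $a^2\neq0$ the families $\mathcal C_1$ and
$\mathcal C_2$ of \cite{JMPS} are given by Eq. \eqref{A} with $D=0$ and $D=\alpha\,\id$, and
$\mathcal C_3$ is given by Eq. \eqref{C} with $b$ proportional to the metric $\eta$. For light-like
$a$ the solutions $\mathcal C_1$ and $\mathcal C_2$ are the first two algebras of \cite{MK}, while
$\mathcal C_3$ and $\mathcal C_4$ are the products \eqref{B} with $y*z=\eta(y,z)a^\sharp$, where
$a^\sharp$ is the vector dual to $a$. Here $V''=\K a^\sharp$ and $u=0$. All of these lie in the union
of the closures of $X^A_0$, $X^A_m$, $X^C$ and $X^-_{m-1,0}$. In four dimensions this accounts for
four of the ten components. Class C and the products \eqref{B} with $\dim(\g*\g)=1$ also fall under
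the Ansatz of \cite{Bai}.

\section{Realizations}

In this section we compute the exterior derivative of each closed algebra.

\subsection{Arbitrary realizations}

In all four classes $L_w^2w=0$ and $L_w^3=0$, so Eq. \eqref{P} is easily evaluated. The vector
$e^{\sigma L_t}t$ equals $e^{\alpha\sigma}t$, $e^\sigma(t+\sigma u)$,
$e^{-\sigma}t+(1-e^{-\sigma})u$ and $e^{2\sigma}t$ in classes A, B$_+$, B$_-$ and C. Hence
$\hat d=i\,dx(P)$, where
\begin{align}
P_{\rm A}&=w+\frac{e^{\alpha s}-1}{\alpha}\,(t+Dw),\\
P_{{\rm B}_+}&=w'+e^sw''+\tfrac12\beta(w',w')+(e^s-1)t+(se^s-e^s+1)u,\\
P_{{\rm B}_-}&=w''+e^{-s}\big(w'+\tfrac12\beta(w',w')\big)+(1-e^{-s})t+(s-1+e^{-s})u,\\
P_{\rm C}&=w+\tfrac12\big(e^{2s}-1+b(w,w)\big)t .
\end{align}
For $\alpha=0$ the fraction is read as $s$. The realization enters only through
$s=\log(1+a(\Pi))$ and $w=\Pi-a(\Pi)t$. For the four covariant realizations used in \cite{MK} the
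series $\Pi$ is as follows, where products of vectors are Euclidean,
$R=\sqrt{1+a^2p^2}$ and $F=a(p)/(1-e^{-a(p)})$.
\begin{center}
\begin{tabular}{l|l|l}
realization & $\phi(p)y$ & $\Pi(p)$\\ \hline
left & $(1+a(p))y$ & $p$\\
right & $y-a(y)p$ & $p/(1-a(p))$\\
natural & $(a(p)+R)y-(p\cdot y)a$ & $p+(R-1)a/a^2$\\
symmetric & $Fy+(1-F)a(y)p/a(p)$ & $(e^{a(p)}-1)p/a(p)$
\end{tabular}
\end{center}
Each entry is checked by substitution into $\nabla_y\Pi=(1+a(\Pi))y$, using
$\nabla_yR=a^2(p\cdot y)$ in the third row and $\nabla_ya(p)=a(y)$ in the fourth. In particular, the
natural and symmetric realizations carry every closed algebra. The failure of closedness observed for
them in \cite{MK} comes from the particular exterior derivatives chosen there.

\subsection{Realizations of type I and II}

In \cite{MK} the exterior derivative is said to be of type I if $\hat d=d=\sum dx_\mu\p_\mu$, and of
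type II if $\hat d=\sum\xi_\mu\p_\mu$. These conditions read $P=p$ and $h^{-1}P=p$. By
Eq. \eqref{Pi} a realization is recovered from $\Pi$ as
\begin{equation}
\phi=(1+a(\Pi))\,(\p\Pi/\p p)^{-1}.
\end{equation}
Every series $\Pi=p+O(p^2)$ occurs, because the fields $(1+a(\Pi))\sum y_\mu\,\p/\p\Pi_\mu$ satisfy
Eq. \eqref{nabla}. For a fixed product, Eq. \eqref{P} expresses both $P$ and $h^{-1}P$ as series
$\Pi+O(\Pi^2)$ which do not depend on the realization. Such series are invertible. Hence \emph{each
closed algebra has exactly one realization of type I and exactly one of type II.}

In type I we have $\phi=h$. In type II we have
\begin{equation}\label{linear}
\phi(p)y=\nabla_y(h^{-1}P)=y-y\circ p ,
\end{equation}
in agreement with \cite{JMPS}. Conversely, for $\phi$ of the form \eqref{linear} with any bilinear
product, $[\nabla_y,\nabla_z]p=y\circ z-z\circ y-[L_y,L_z]p$, so Eq. \eqref{nabla} is equivalent to
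Eq. \eqref{prelie}. Therefore section 3 also lists all realizations which are linear in the momenta.
The covariant ones were found in \cite{JMP}.

\section{Extended star-product}

In this section $\K=\C$. The algebra $\A$ acts on the space $\Omega$ of differential forms with
polynomial coefficients. The action is faithful, as one sees by applying an operator to the
generating series $e^{iqx}$. Let $\hat d$ be any exterior derivative \eqref{dhat}, and let
$\hat\Omega_o$ be the span of the ordered monomials
\begin{equation}
\hat x_1^{k_1}\cdots\hat x_n^{k_n}\,\xi_{\mu_1}\cdots\xi_{\mu_j},\qquad \mu_1<\cdots<\mu_j .
\end{equation}
Such a monomial sends $1$ to $x_1^{k_1}\cdots x_n^{k_n}dx_{\mu_1}\cdots dx_{\mu_j}$ plus terms of lower
degree in $x$. Thus every $\omega\in\Omega$ equals $\hat\omega\cdot1$ for a unique
$\hat\omega\in\hat\Omega_o$. The formula
\begin{equation}\label{star}
\omega\star\eta=(\hat\omega\hat\eta)\cdot1=\hat\omega\cdot\eta
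\end{equation}
of \cite{MK} therefore makes sense whether or not $\hat d$ is closed.

\emph{The product \eqref{star} is associative if and only if $\hat d$ is closed.} Indeed, if $\hat d$
is closed, then $\hat\Omega_o$ is a subalgebra of $\A$ and $\star$ is its product transported to
$\Omega$. Suppose conversely that $\star$ is associative. Then $\widehat{\omega\star\eta}$ and
$\hat\omega\hat\eta$ act in the same way on every form, so $\hat\Omega_o$ is a subalgebra. It then
contains $[\hat x(y),\xi(z)]=i\,dx(\nabla_y\nabla_zP)$. This element sends $1$ to $i\,dx(c)$, where
$c=(\nabla_y\nabla_zP)(0)$, and by uniqueness it equals $i\,\xi(c)$.

From now on let $\hat d$ be closed. The graded commutator with $\hat d$ is a graded derivation of
$\hat\Omega_o$, and $\hat d\cdot1=0$. Hence the operator $\hat d$ on $\Omega$ is a graded derivation
of $\star$. It agrees with $d$ on the generators $x_\mu$ and $dx_\mu$. It follows that \emph{$d$
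satisfies the graded Leibniz rule for $\star$ if and only if $\hat d$ is of type I.}

We turn to the twist. Let $\iota_\nu=\p/\p(dx_\nu)$, and let
$\h\cong\mathfrak{igl}(n)\oplus\mathfrak{gl}(n)$ be the Lie algebra of even derivations of $\Omega$
spanned by $\p_\mu$, $x_\mu\p_\nu$ and $dx_\mu\iota_\nu$. We give $\p_\mu$ degree one and the other
generators degree zero, and complete $U(\h)$ and its tensor powers with respect to the total degree.
The completions still act on $\Omega$ and its tensor powers, since an element of degree $N$ lowers
the degree in $x$ by $N$. By a twist we mean an element $\G=1\otimes1+(\text{positive degree})$,
usually written $\mathcal F^{-1}$, which becomes $1$ when the counit is applied to either factor and
satisfies
\begin{equation}\label{cocycle}
(\Delta\otimes\id)(\G)\,\G_{12}=(\id\otimes\Delta)(\G)\,\G_{23}.
\end{equation}
Here $\Delta$ is the undeformed coproduct. These conditions make
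$\mathrm{mult}\,\G(\omega\otimes\eta)$ an associative product with unit $1$, where mult is the wedge
product. We shall show that \emph{for every closed algebra and every realization there is a twist
with $\omega\star\eta=\mathrm{mult}\,\G(\omega\otimes\eta)$. It can be built from Lie derivatives
along vector fields if and only if $\hat d$ is of type I.}

Suppose first that $\hat d$ is of type I. The Lie derivatives
\begin{equation}
\ell(y)=\sum_{\mu,\nu}(L_y)_{\mu\nu}\,(x_\mu\p_\nu+dx_\mu\iota_\nu)
\end{equation}
send $x(z)$ to $x(L_yz)$ and $dx(z)$ to $dx(L_yz)$. They define a homomorphism
$\ell\colon\g\to\h$, and $[\ell(y),p]=-L_yp$. With $w=\sum w_je_j$ in a basis $e_j$ of $V$, put
\begin{equation}\label{twist}
\G_I=\exp\Big(\sum_j\ell(e_j)\otimes w_j(p)\Big)\exp\big(\ell(t)\otimes s(p)\big).
\end{equation}
This is modelled on the twists of \cite{JMPS}, \cite{JMP}, with the two factors exchanged. The use of
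the terms $dx_\mu\iota_\nu$ follows \cite{JMS}, and the construction of twists from bijective cocycles
goes back to \cite{EG}.

For commuting variables $q$ write $G(q)=G_\ell(w(q),s(q))$. We apply the second identity in
Eq. \eqref{G} to $\ell$ and to the representation \eqref{affine}, and use $P(q)=q$. Together with
$[\ell(y),p]=-L_yp$ this gives
\begin{equation}
G(q)G(\tilde q)=G(q+h(q)\tilde q),\qquad G(q)\,p\,G(q)^{-1}=h(q)^{-1}p .
\end{equation}
Let subscripts denote tensor factors, so that $\G_I=G_1(p_2)$. Since the $\ell(y)$ are primitive, the
left side of Eq. \eqref{cocycle} is
\begin{align}
G_1(p_3)\,G_2(p_3)\,G_1(p_2)&=G_1(p_3)\,G_1\big(h(p_3)^{-1}p_2\big)\,G_2(p_3)\notag\\
&=G_1(p_2+p_3)\,G_2(p_3),
\end{align}
which is the right side. The counit condition is clear from Eq. \eqref{twist}. Furthermore, $G(q)$
sends $x(y)$ to $x(h(q)y)$ and $dx(y)$ to $dx(h(q)y)$. As $h=\phi$, we get
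\begin{equation}
\mathrm{mult}\,\G_I(x(y)\otimes\eta)=\hat x(y)\cdot\eta,\qquad
\mathrm{mult}\,\G_I(dx(y)\otimes\eta)=\xi(y)\cdot\eta .
\end{equation}
By associativity the twisted product of $\hat\omega\cdot1$ and $\eta$ is $\hat\omega\cdot\eta$ for
every monomial $\hat\omega$. It therefore coincides with the product \eqref{star}.

Now take an arbitrary realization, and let the label $I$ refer to the type I realization of the same
closed algebra. We relate the two by a similarity transformation, as is done for realizations in
\cite{JMPS}. Using multi-indices, define
\begin{equation}
S=\sum_\gamma\frac{(ix)^\gamma}{\gamma!}\,(P(p)-p)^\gamma,\qquad\text{so that}\qquad
S\,e^{iqx}=e^{iP(q)x}.
\end{equation}
Since $h$ and $P$ are the same functions of $\Pi$ in both realizations, $h_I(P(q))=h(q)$. Moreover
$\hat x(y)e^{iqx}=-i\nabla_ye^{iqx}$, where $\nabla_y$ acts on $q$. Hence
\begin{equation}
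S\hat x(y)e^{iqx}=x(h(q)y)\,e^{iP(q)x}=\hat x_I(y)Se^{iqx}.
\end{equation}
The operator $S$ commutes with $dx_\mu$, so we also have $S\xi(y)=\xi_I(y)S$. As $S\cdot1=1$, it
follows that $S(\omega\star\eta)=S\omega\star_IS\eta$.

The series $S-1$ consists of monomials $x^\gamma\p^\delta$ with $|\delta|\geq2|\gamma|>0$, and only
finitely many of them have a given value of $|\delta|-|\gamma|$. Each is the image of an element of
$U(\h)$ of degree $|\delta|-|\gamma|$. To see this, pair every $x_\mu$ with a derivative; reordering
produces only terms of the same degree with smaller $|\gamma|$, to which induction applies. Thus $S$
lifts to an invertible element $\tilde S=1+(\text{positive degree})$ of the completed algebra. Put
\begin{equation}
\G=\Delta(\tilde S^{-1})\,\G_I\,(\tilde S\otimes\tilde S).
\end{equation}
Passing from $\G_I$ to $\G$ multiplies both sides of Eq. \eqref{cocycle} by
$(\Delta\otimes\id)\Delta(\tilde S^{-1})$ on the left and by $\tilde S^{\otimes3}$ on the right, and
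it preserves the counit condition. So $\G$ is a twist, and its product is
$S^{-1}(S\omega\star_IS\eta)=\omega\star\eta$.

Finally, Lie derivatives commute with $d$. If a twist built from them induces $\star$, then $d$
satisfies the graded Leibniz rule for $\star$, and we have seen that this forces type I.

\section{Concluding remarks}

We have found all closed differential algebras with $n$ one-forms on the $n$-dimensional
kappa-deformed space, and determined when two of them are equivalent. Class A is described by a
number and a rank, and class C by a quadratic form. The remaining solutions occur only when the
parameter $\alpha=a(t\circ t)$ equals $\pm1$, which are the values taken by the left and right
calculi of \cite{MK}. At these values the space-like coordinates may fail to commute with their own
differentials in a way described by an arbitrary vector-valued quadratic form. This is the origin of
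the cubic growth of the number of parameters, and it is the reason why the answer for general $n$ is
a normal form and not a finite table.

Every closed algebra occurs in every realization, with an exterior derivative given by elementary
functions of the single series $\Pi$. Closedness, associativity of the extended star-product and the
existence of a twist inducing it are equivalent conditions. We have not treated calculi with
additional one-forms, such as that of \cite{Sitarz}. It would be of interest to see whether the
argument of Appendix A extends to them.

\section{Appendix A}

Here we solve Eq. \eqref{prelie} and determine the equivalences. Its first part says that the product
is commutative on $V$ and that $t\circ v=v\circ t+v$. Its second part says that
\begin{equation}\label{rel}
[L_v,L_{\tilde v}]=0,\qquad [L_t,L_v]=L_v .
\end{equation}
It follows that $[L_t,L_v^j]=jL_v^j$. All positive powers of $L_v$ are therefore traceless, so $L_v$
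is nilpotent. Let $V\circ V$ be the span of the products $v\circ\tilde v$. We distinguish two cases.

\medskip
\noindent\textit{The case $V\circ V\not\subseteq V$.} Let $\rho$ be the representation \eqref{affine}
and let $e=(0,1)\in\g\oplus\K$. The operators $\rho(v)$ commute, so $\rho$ extends to the symmetric
algebra $\mathrm{Sym}\,V$. The map
\begin{equation}
\pi\colon\mathrm{Sym}\,V\to\g\oplus\K,\qquad \pi(f)=\rho(f)e,
\end{equation}
sends the components of degree $0$, $1$ and $2$ onto $\K e$, $V$ and $V\circ V$. Hence it is
surjective. If $\pi(f)=0$, then $\rho(f)\pi(g)=\rho(g)\pi(f)=0$ for all $g$, so $\rho(f)=0$. Thus
$\ker\pi$ is the kernel of $\rho$ on $\mathrm{Sym}\,V$. For $f$ of degree $j$ we have
$[\rho(t),\rho(f)]=j\rho(f)$. This kernel is therefore stable under the degree operator, so it is
spanned by homogeneous elements, and
\begin{equation}
\g\oplus\K=\K e\oplus V\oplus(V\circ V)\oplus\pi(\mathrm{Sym}^3V)\oplus\cdots .
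\end{equation}
Counting dimensions, $V\circ V$ is a line complementary to $V$ in $\g$, and $V\circ(V\circ V)=0$.
Choose $t$ on this line. Then $v\circ\tilde v=b(v,\tilde v)t$ with $b\neq0$ symmetric, $v\circ t=0$
and $t\circ v=v$. By Eq. \eqref{rel},
\[
L_t(v\circ\tilde v)=L_vL_t\tilde v+L_v\tilde v=2\,v\circ\tilde v ,
\]
so $t\circ t=2t$. This is class C. Conversely, the product \eqref{C} satisfies
$L_vL_{\tilde v}=0$, $[L_t,L_v]\tilde v=b(v,\tilde v)t$ and $[L_t,L_v]t=0$, which gives
Eq. \eqref{rel}.

\medskip
\noindent\textit{The case $V\circ V\subseteq V$.} The nilpotent map $L_v$ preserves $V$, so it acts as
zero on the line $\g/V$. For any choice of $t$ we may therefore write
\begin{equation}\label{general}
v\circ t=Dv,\qquad t\circ v=(D+1)v,\qquad t\circ t=\alpha t+u,
\end{equation}
with $D\colon V\to V$, $\alpha\in\K$ and $u\in V$. Evaluating $[L_t,L_v]=L_v$ on $\tilde v$ and on $t$
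we obtain
\begin{align}
D(v\circ\tilde v)&=v\circ(D+1)\tilde v,\label{e1}\\
D(D-\alpha)v&=u\circ v.\label{e2}
\end{align}
Eq. \eqref{e1} and commutativity imply $v\circ D\tilde v=\tilde v\circ Dv$, which is
$[L_v,L_{\tilde v}]t=0$. Thus Eq. \eqref{rel} is equivalent to Eqs. \eqref{e1}-\eqref{e2} together
with the vanishing of $[L_v,L_{\tilde v}]$ on $V$. If $t$ is replaced by $t+v$, then $\alpha$ is
unchanged and
\begin{equation}\label{shift}
D\mapsto D+L_v|_V,\qquad u\mapsto u+(2D+1-\alpha)v+v\circ v .
\end{equation}

Since $L_u$ is nilpotent, Eq. \eqref{e2} shows that the eigenvalues of $D$ belong to $\{0,\alpha\}$.
Hence $V$ is the sum over $\K$ of the generalized eigenspaces $V_\lambda$, $\lambda\in\{0,\alpha\}$.
Iterating Eq. \eqref{e1} gives
$(D-\lambda-1)^j(v\circ\tilde v)=v\circ(D-\lambda)^j\tilde v$, and so
\begin{equation}\label{weight}
V\circ V_\lambda\subseteq V_{\lambda+1}.
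\end{equation}

Suppose that $\alpha\neq\pm1$. No two eigenvalues of $D$ differ by $1$, so $V\circ V=0$ by
Eq. \eqref{weight}. Then $D^2=\alpha D$ by Eq. \eqref{e2}. The eigenvalues of $2D+1-\alpha$ belong to
$\{1-\alpha,1+\alpha\}$, so this map is invertible. By Eq. \eqref{shift} there is exactly one $t$ for
which $u=0$. This is class A.

Suppose that $\alpha=\pm1$, and put $\lambda=(\alpha-1)/2$, so that
$\{0,\alpha\}=\{\lambda,\lambda+1\}$. Let $V'=V_\lambda$ and $V''=V_{\lambda+1}$. By
Eq. \eqref{weight} we have $V\circ V''=0$ and $V\circ V'\subseteq V''$. Hence
$v\circ\tilde v=\beta(v',\tilde v')$ for a symmetric map $\beta\colon V'\times V'\to V''$. The
operator on the left of Eq. \eqref{e2} preserves $V'$ and $V''$, while the operator on the right maps
$V'$ into $V''$ and annihilates $V''$. Both must therefore vanish. It follows that $D$ is
diagonalizable, $Dv=\lambda v+v''$, and that $u\circ V=0$. For $v\in V''$ the substitution
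\eqref{shift} leaves $D$ fixed and adds $2v$ to $u$. Thus \emph{each coset $t+V''$ contains exactly
one vector for which $u\in V'$.} With this choice Eq. \eqref{general} becomes
\begin{equation}\label{Bform}
y\circ z=(\lambda+1)a(y)z+\lambda a(z)y+y*z ,
\end{equation}
where $*$ is given by Eq. \eqref{ast}. If $(\beta,u)\neq(0,0)$, this is class B$_+$ for $\alpha=1$ and
class B$_-$ for $\alpha=-1$. If $(\beta,u)=(0,0)$, it is the general product of class A with
$\alpha=\pm1$.

Conversely, in classes A and B$_\pm$ both sides of Eq. \eqref{e2} vanish and $V\circ(V\circ V)=0$.
Both sides of Eq. \eqref{e1} are zero in class A, and both equal $(\lambda+1)\beta(v',\tilde v')$ in
classes B$_\pm$. Hence all the listed products are solutions.

\medskip
\noindent\textit{Equivalences.} Automorphisms of $\g$ preserve $a$ and $V$. Class C is characterized
by $V\circ V\not\subseteq V$. Its vector $t$ is determined by the product, so an equivalence restricts
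to a congruence of the forms $b$. In the other classes $\alpha=a(t\circ t)$ does not depend on $t$
and is an invariant. In class A the map $D$ does not depend on $t$ either, by Eq. \eqref{shift}, and
for fixed $\alpha$ a solution of $D^2=\alpha D$ is determined up to similarity by its rank.

For $\alpha=\pm1$ the product $*$ is determined by $\circ$ through Eq. \eqref{Bform}, and
$V''=\g*V$. Identify $V'$ with $V/V''$. Then $\beta$ is induced by the restriction of $*$ to $V$, and
$u$ is the class of $y*y$ for any $y$ with $a(y)=1$. The pair $(\beta,u)$ is therefore an invariant up
to isomorphisms of $V'$ and $V''$. In particular, classes B$_\pm$ are disjoint from class A. In every
class an isomorphism of the defining data is a linear automorphism of $V$, and it extends to an
equivalence by sending the one vector $t$ to the other. This proves the statement of section 3.1.

\section{Appendix B}

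Here we derive the statements of section 3.3. Let $\K=\C$ and $m\geq2$.

Each set in the table is the image of an irreducible variety of parameters, and so it is irreducible.
For $X^A_r$ the parameters are $\alpha$, $t$ and the rank $r$ projector $D/\alpha$, and for $X^C$ they
are $t$ and $b$. By Appendix A they are determined by the product, which gives the dimensions
$1+m+2r(m-r)$ and $m+m(m+1)/2$. For $X^\pm_{k,j}$ the vector $t$ and the decomposition of $V$
contribute $m+2kl$ parameters. The pair $(\beta,u)$ contributes $lk(k+1)/2$ if $j=0$, and
$k+lk(k-1)/2$ if $j=1$. For a given product these data are determined by $t$, because $V'$ and $V''$
are the eigenspaces of $D$. There is exactly one admissible $t$ in each coset of $V''$, so the fibres
have dimension $k$. Subtracting $k$ gives the dimensions in the table.

Next we show that the closures cover $X$. A solution outside the listed sets has $V\circ V=0$. For
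fixed $t$, the solutions with $V\circ V=0$ are given by Eq. \eqref{general} with $D^2=\alpha D$ and
arbitrary $u$, and they belong to some $X^A_r$ when $\alpha\neq0,\pm1$. If $\alpha=\pm1$, the triple
$(\alpha,D,u)$ is the limit of $(\tau\alpha,\tau D,u)$ as $\tau\to1$. If $\alpha=0$, we replace each
nonzero Jordan block $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ of $D$ by
$\left(\begin{smallmatrix}0&1\\0&\tau\end{smallmatrix}\right)$. The new map satisfies $D^2=\tau D$,
and we let $\tau\to0$. In both cases the solution lies in the closure of some $X^A_r$.

To obtain the exceptional inclusion, consider the pairs $(c,Q)$ where $c\in\g$ is nonzero and $Q$ is a
symmetric bilinear form on $\g$ with $Q(c,\cdot)=a$. They form an affine bundle over
$\g\setminus\{0\}$, which is irreducible. To such a pair we assign the product
\begin{equation}\label{Q}
y\circ z=a(y)z+Q(y,z)c .
\end{equation}
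On the dense open set where $a(c)\neq0$ and $Q|_V\neq0$ this is the product \eqref{C}, with
$t=c/a(c)$ and $b=a(c)Q|_V$. Hence all products \eqref{Q} lie in the closure of $X^C$. A product in
$X^+_{m-1,0}$ has $V''=\C c$, $y*z=Q(y,z)c$ and $c*z=a(z)c$, so it is of the form \eqref{Q}.

It remains to show that none of the other sets lies in the closure of another. Since
$L_{t+v}=e^{-L_v}L_te^{L_v}$, the characteristic polynomial of $L_t$ does not depend on $t$. From the
normal forms it is
\begin{align*}
X^A_r&:\ (\zeta-\alpha)(\zeta-\alpha-1)^r(\zeta-1)^{m-r}, & X^C&:\ (\zeta-1)^m(\zeta-2),\\
X^+_{k,j}&:\ (\zeta-1)^{k+1}(\zeta-2)^l, & X^-_{k,j}&:\ (\zeta+1)\,\zeta^k(\zeta-1)^l .
\end{align*}
On the closure of $X^A_r$ we have $V\circ V=0$ and $\mathrm{tr}\,L_t=m+(r+1)\,a(t\circ t)$, so this
closure contains no other listed set. The polynomial varies on $X^A_r$ and is constant on the closures
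of $X^C$ and $X^\pm_{k,j}$, so these closures do not contain $X^A_r$. The polynomial also separates
the remaining sets, except for the pairs $(X^\pm_{k,0},X^\pm_{k,1})$ and $(X^C,X^+_{m-1,1})$.

For each such pair define $*$ in terms of $\circ$ by Eq. \eqref{B}, with the sign and the value of $l$
belonging to the second member. The closed condition $\dim(\g*\g)\leq l$ holds on the first member. It
fails on the second, where $\g*\g=V''\oplus\C u$. The closed condition
$\dim\{v\in V: v\circ V=0\}\geq l+1$ holds on the second member, since this space contains $V''$ and
$u$. It fails at the points of the first member where $\beta$, or $b$, is nondegenerate. Neither
member is therefore contained in the closure of the other, which completes the proof.

\end{document}
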